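\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Verifying dense SAT instances with polynomially fewer single photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Unentangled quantum proofs can certify that a Boolean formula is satisfiable while being shorter than a satisfying assignment. The known protocols, including those realized with linear optics, need $\tilde O(\sqrt m)$ photons for a formula with $m$ clauses. For $n$ variables, the saving is therefore quadratic only when $m$ is close to $n$, and it is gone at $m=n^2$. Here we show that $n^{1/6}m^{1/3+o(1)}$ unentangled single photons suffice, a polynomial improvement whenever $m\ge n^{1+\delta}$ for a fixed $\delta>0$. With a short classical message, every 3-SAT instance can be verified with $n^{7/10+o(1)}$ photons, however many clauses it has. The saving comes from letting one photon carry the history of a long computation, which is compared at single positions with photons that encode the assignment. The verifier uses passive linear optics and photon counting, needs no two-photon interference, and is sound against arbitrary unentangled pulses. Uniform loss increases the photon number only in inverse proportion to the transmission.
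\end{abstract}

\maketitle

\noindent\textbf{Introduction}

A single photon spread over many modes can depend on a long string of data, although a measurement extracts only logarithmically many bits from it. Linear optics can apply any unitary to those modes~\cite{Reck}. Photons are thus natural carriers for quantum proofs, in which an untrusted prover, Merlin, tries to convince an efficient verifier, Arthur, with as little information as possible.

The standard test case is the satisfiability problem (SAT). Building on Blier and Tapp~\cite{BT}, Aaronson et al.~\cite{ABDFS} showed that a 3-SAT instance with $m$ clauses can be verified from $\tilde O(\sqrt m)$ unentangled states of $O(\log m)$ qubits each. Chen and Drucker removed the joint measurements~\cite{CD}, and Harrow and Montanaro reduced the number of provers to two~\cite{HM}. Arrazola, Diamanti and Kerenidis translated the tests into linear optics~\cite{ADK}. Zhang et al.\ implemented them with single photons~\cite{Zhang}, and Centrone et al.\ implemented a variant with coherent states~\cite{Centrone}. The square root remains the best bound in recent work~\cite{LW}. All these constant-gap protocols start from a probabilistically checkable proof (PCP) with at least $m$ symbols and rely on birthday collisions among the symbols. Their cost is set by the number of clauses, which can be cubic in the number $n$ of variables. For $m\ge n^2$, Merlin may as well send the $n$-bit assignment. Deterministic preprocessing cannot shrink general instances to size $n^{3-\epsilon}$ unless the polynomial hierarchy collapses~\cite{DvM}.

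In this work we go below the square root of the instance size. We first prove that a classical test with $T$ queries to a table of length $N$ can be carried out with $O(T\sqrt N)$ photons, for any polynomial number of random choices of the test. We then construct a PCP that directs almost all its queries to a table whose length is close to $n$ rather than $m$. Together these give a verifier that needs polynomially fewer photons at every polynomially superlinear clause density. The results are theoretical, and they give no gain for $m=O(n)$.

\medskip
\noindent\textbf{Results}

\noindent\textbf{Verification with unentangled pulses.} Arthur receives a sequence of optical pulses, each occupying $\mathrm{poly}(n)$ modes. The only promise is that their joint state is a product over the pulses; mixtures of such states are covered by convexity. Dishonest pulses may differ from one another and may contain any number of photons. Arthur sends each pulse through a passive interferometer, whose setting he computes in polynomial time, and then onto number-resolving detectors. He records a click only if the pulse yields exactly one photon. We allow a transmission $\eta\in(0,1]$ that is the same for all modes and settings.

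We say that a claim has an \emph{optical proof with $K$ photons} if two conditions hold.

(i) \textit{Completeness.} If the claim is true, some $K$ unentangled single photons are accepted with probability $1-o(1)$.

(ii) \textit{Soundness.} If it is false, every product of $K$ pulses is accepted with probability at most $1/3$.

Each photon carries $O(\log n)$ qubits. A classical bit can be sent as $O(\eta^{-1}\log n)$ photons in one of two modes. Arthur takes the first click and rejects if there is none, and the value he reads is independent of the remaining pulses. Below, a $k$-CNF formula is a conjunction of clauses with at most $k$ literals each, and $n^{o(1)}$ stands for $2^{O(\sqrt{\log n}\log\log n)}$.

\begin{theorem}\label{main}
Fix $k\ge2$ and $C\ge1$. Let $\phi$ be a $k$-CNF formula with $n$ variables and $m$ clauses, $n\le m\le n^C$, and let $\tau\in\{0,\dots,m\}$. The claim that some assignment violates exactly $\tau$ clauses has an optical proof with
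\begin{equation}
K=\eta^{-1}\,n^{1/6}\,m^{1/3}\,n^{o(1)}
\end{equation}
photons. No interferometer setting depends on a measurement outcome.
\end{theorem}

The case $\tau=0$ is satisfiability, and general $\tau$ covers Max-$k$-SAT and Max-Cut. For satisfiability the dependence on $m$ can be removed.

\begin{theorem}\label{dense}
Fix $k\ge2$. Satisfiability of any $k$-CNF formula on $n$ variables has an optical proof with $\eta^{-1}n^{(2k+1)/(2k+4)+o(1)}$ photons. For 3-SAT this is $\eta^{-1}n^{7/10+o(1)}$. For an $n$-vertex graph, 3-colourability and the existence of a clique of a given size have optical proofs with $\eta^{-1}n^{5/8+o(1)}$ photons.
\end{theorem}

For 3-SAT, the exponents of $n$ in the proof length compare as follows.
\begin{center}
\begin{tabular}{l|cccc}
Number of clauses & $\quad n\quad$ & $\quad n^{1.3}\quad$ & $\quad n^{1.6}\quad$ & $n^2$ to $n^3$\\ \hline
Earlier protocols, or the assignment itself & 0.5 & 0.65 & 0.8 & 1\\
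This work & 0.5 & 0.6 & 0.7 & 0.7
\end{tabular}
\end{center}
With the product test of Ref.~\cite{HM}, the same lengths in qubits are achieved by two unentangled provers with a constant gap.

\medskip
\noindent\textbf{Photonic implementation of long classical tests.} Let $y$ be a bit string divided into two tables of lengths $N_A$ and $N_B$. Write $N_i$ for the length of the table containing position $i$.

A \emph{check} is a list of $R$ reversible programs, each with $\Lambda$ steps and state set $\Omega$. Program $r$ starts in state $s_0(r)=0$. At step $t$ it reads the bit $b=y_{i(r,t)}$ at a prescribed position and moves to
\[
s_t(r)=\sigma^b_{r,t}\bigl(s_{t-1}(r)\bigr),
\]
where $\sigma^b_{r,t}$ is a permutation of $\Omega$. It accepts if its final state lies in a prescribed set. We require that at step $t$ all programs of the check read from the same table, whose length we call $M_t$. The \emph{cost} of the check is
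\begin{equation}
\ell=\sum_{t=1}^{\Lambda}\sqrt{M_t}.
\end{equation}
The numbers $R$, $\Lambda$, $|\Omega|$, $N_A$ and $N_B$ will all be polynomial in $n$.

\begin{proposition}\label{optical}
Consider $J$ checks with costs $\ell_j$ and thresholds $\gamma_j\in(0,1]$. Let $\kappa$ be an integer with
\begin{equation}\label{kappa}
128\max_j \frac{\ell_j}{\gamma_j}\le\kappa\le\min(N_A,N_B).
\end{equation}
There is a verifier for $O(J\kappa/\eta)$ pulses with the following properties.

(i) If some $y$ is accepted by all programs, suitable single photons are accepted with probability at least $1-(J+1)e^{-\kappa/2}$.

(ii) Suppose that for every $y$ there is a $j$ such that at least a fraction $\gamma_j$ of the programs in check $j$ reject $y$. Then every product of pulses is accepted with probability at most $2/3$.
\end{proposition}

The photon number does not depend on $R$. To describe the verifier, define for each check
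\begin{equation}
w_t=\frac{\sqrt{M_t}}{\ell}\quad(1\le t\le\Lambda),\qquad w_0=w_{\Lambda+1}=1,\qquad v_t=\frac{w_t+w_{t+1}}4\quad(0\le t\le\Lambda).
\end{equation}
Then $\sum_t v_t=1$ and $v_0,v_\Lambda\ge1/4$. We also use two kinds of probability distribution on positions, one $\nu_j$ for each check $j$ and one common $\mu$:
\begin{equation}\label{mu}
\nu_j(i)=\frac1R\sum_{(r,t):\,i(r,t)=i}w_t,\qquad
\mu(i)=\frac1{J+2}\Bigl(\frac1{N_i}+\sum_{j=1}^J\nu_j(i)\Bigr).
\end{equation}
Put $\kappa_0=(J+2)\kappa$. Merlin is asked for one block of $\lceil80\kappa_0/\eta\rceil$ \emph{reference photons} in the state $|\psi\rangle$ below. For each check he is also asked for a block of $\lceil80\kappa/\eta\rceil$ \emph{history photons} in the state $|\Psi\rangle$:
\begin{equation}\label{states}
|\psi\rangle=\sum_i\sqrt{\mu(i)}\,|i,y_i\rangle,\qquad
|\Psi\rangle=\frac1{\sqrt R}\sum_{r=1}^R\sum_{t=0}^{\Lambda}\sqrt{v_t}\,|r,t,s_t(r)\rangle .
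\end{equation}
Each ket labels one optical mode.

For each reference pulse, Arthur independently chooses test (1) or (2), with probability $1/2$ each.

(1) \textit{Readout Test.} He detects the modes directly. A click in $|i,b\rangle$ \emph{asserts} the pair $(i,b)$.

(2) \textit{Coverage Test.} Balanced beam splitters form the modes $|i,\pm\rangle=(|i,0\rangle\pm|i,1\rangle)/\sqrt2$. The $+$ modes enter an interferometer with one \emph{bright} port, $\sum_i\sqrt{\mu(i)}|i,+\rangle$. Its other ports are \emph{dark}.

For each history pulse, he independently chooses test (3) or one of the four settings of test (4), with probability $1/5$ each.

(3) \textit{Endpoint Test.} The modes $|r,0,0\rangle$ undergo a Fourier transform. The port $R^{-1/2}\sum_r|r,0,0\rangle$ is bright and the other $R-1$ ports are dark. Every mode $|r,\Lambda,s\rangle$ with $s$ a rejecting state of program $r$ is also dark.

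(4) \textit{Propagation Test.} A setting consists of a parity and a bit $b$. For all $r$, all $s$ and all $t\ge1$ of that parity, a beam splitter forms the port
\begin{equation}\label{port}
\frac{\sqrt{v_t}\,|r,t-1,s\rangle-\sqrt{v_{t-1}}\,|r,t,\sigma^b_{r,t}(s)\rangle}{\sqrt{v_{t-1}+v_t}} .
\end{equation}
A click there \emph{denies} the pair $(i(r,t),b)$. These beam splitters act on disjoint pairs of modes, because each $\sigma^b_{r,t}$ is a permutation.

Arthur rejects in three cases, and accepts otherwise:
\begin{itemize}
\item a dark port clicks;
\item a history block gives fewer than $2\kappa$ bright clicks, or the reference block gives fewer than $2\kappa_0$;
\item some pair $(i,b)$ is both asserted and denied.
\end{itemize}

The cost can be understood for a single table of length $N$. A dishonest Merlin may let the amplitude of a rejecting computation fade over its $\Lambda$ steps. Each history photon then denies a true bit with probability about $1/\Lambda^2$. Such a denial meets a matching assertion with probability about $K/N$, so the cheat is exposed at $K\approx\Lambda\sqrt N$. The two photons need to agree only on the position $i$, and never on the program $r$. The proof against all strategies is in Materials and methods.

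Test (2) and the use of collisions are adapted from Refs.~\cite{BT,CD}. The state $|\Psi\rangle$ is a weighted Feynman--Kitaev history state~\cite{KSV}. Gharibian and Rudolph previously used unentangled history states to embed long classical proofs, with a gap that shrinks with the proof length~\cite{GR}.

\medskip
\noindent\textbf{Verification of SAT instances.} Proposition~\ref{optical} makes queries to a short table cheap. The next result trades the length of the long table for such queries.

\begin{proposition}\label{pcp}
Let $\phi$ and $\tau$ be as in Theorem~\ref{main}, with $n$ sufficiently large, and let $1\le T\le m/n$ be an integer. In polynomial time one can construct $J=O(\sqrt{\log n})$ checks and thresholds, on tables with $N_A,N_B\ge n$, such that
\begin{equation}\label{trade}
\max_j\frac{\ell_j}{\gamma_j}\le\Bigl(T\sqrt n+\sqrt{m/T}\Bigr)n^{o(1)} .
\end{equation}
If some assignment violates exactly $\tau$ clauses, the hypothesis of Proposition~\ref{optical}(i) holds. Otherwise the hypothesis of Proposition~\ref{optical}(ii) holds.
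\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $T=\lfloor(m/n)^{1/3}\rfloor$ and $\kappa=\lceil128\max_j\ell_j/\gamma_j\rceil$. By Eq.~(\ref{trade}), $\kappa\le n^{1/6}m^{1/3}n^{o(1)}$. If $\kappa>n$, Merlin sends the assignment classically, which is within the stated bound. Otherwise Eq.~(\ref{kappa}) holds, and Arthur runs the verifier of Proposition~\ref{optical} three times. The soundness error is at most $(2/3)^3<1/3$. The completeness error vanishes because $\kappa\ge\sqrt n$.
\end{proof}

For very dense formulas we use the sparsification procedure of Impagliazzo, Paturi and Zane~\cite{IPZ} (see also Ref.~\cite{CIP}), with Merlin selecting the branch. We need polynomially large thresholds, so we include a proof for that range.

\begin{lemma}\label{sparse}
Fix $k\ge2$. A polynomial-time algorithm takes a $k$-CNF formula $\phi$ on $n$ variables, an integer $1\le D\le n$ and a message of $O((n/D)\log n)$ bits. It outputs a $k$-CNF formula on the same variables that implies $\phi$ and has at most $2knD^{k-1}$ clauses. Every satisfying assignment of $\phi$ satisfies the output for some message.
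\end{lemma}

\begin{proof}[Proof of Theorem~\ref{dense}]
Merlin sends the message of Lemma~\ref{sparse}. He then proves the output satisfiable by Theorem~\ref{main}, after padding it to at least $n$ clauses. If $\phi$ is unsatisfiable, so is every possible output. Up to a factor $n^{o(1)}/\eta$, the photon number is
\[
n/D+\sqrt n\,D^{(k-1)/3}.
\]
The choice $D=\lceil n^{3/(2k+4)}\rceil$ gives the exponent $(2k+1)/(2k+4)$.

Each of the two graph problems is a 2-CNF formula on $O(n)$ variables together with $O(n)$ clauses of width at most three. The extra clauses say that every vertex has a colour, or they describe a linear-size circuit that counts the chosen vertices. Apply Lemma~\ref{sparse} to the 2-CNF part only, with $D=\lceil n^{3/8}\rceil$. This leaves $O(n^{11/8})$ clauses, and $1/6+11/24=5/8$.
\end{proof}

\noindent\textbf{Discussion}

The square root of the instance size is not the limit of verification with single photons and linear optics. For $m=n^{1+\delta}$, Theorem~\ref{main} saves a factor $n^{\delta/6-o(1)}$ over the earlier protocols. The gain does not come from sparsification alone. Combining Lemma~\ref{sparse} with those protocols gives $\tilde O(\min(\sqrt m,n^{3/4}))$ for 3-SAT, and our bound is polynomially smaller than this for every $\delta>0$.

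A classical proof of length $Q$ can be found by exhaustive search, so matching Theorem~\ref{dense} classically would put 3-SAT in randomized time $2^{n^{7/10+o(1)}}$. The exponential time hypothesis, on which Refs.~\cite{ADK,Zhang} base their advantage, has recently been reported false~\cite{Ant,OAI}. Our comparison needs only the weaker hypothesis that no algorithm saves a fixed power of $n$ in the exponent, which those results leave open~\cite{Kundu}. The same hypothesis explains why nothing is gained at $m=O(n)$. Verifiers that measure $Q$ proof qubits separately and non-adaptively can be simulated in time $2^{\tilde O(Q^2)}$~\cite{BH}, so the exponent $1/2$ is then optimal for them. We do not know the best exponent for dense formulas, which lies between $1/2$ and $7/10$ under this hypothesis.

The verifier needs neither identical copies nor swap tests. Honest Merlins may also use laser pulses of mean photon number one in the modes~(\ref{states}). This replaces $\eta$ by $\eta e^{-\eta}$ in the completeness bound, and soundness already covers such pulses. The price of the smaller photon number is a large polynomial number of modes. We have also proved no tolerance to a constant level of phase noise or dark counts. Both issues would have to be addressed before an experiment.

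\medskip
\noindent\textbf{Materials and methods}

\noindent\textbf{Collision bound.} The following lemma is a consequence of negative association~\cite{DR}. We give a direct proof.

\begin{lemma}\label{balls}
Red and blue balls are thrown independently, each with its own distribution, and each lands in at most one bin. Let $\alpha_i$ and $\beta_i$ be the expected numbers of red and blue balls in bin $i$. The probability that no bin receives both colours is at most
\[
\prod_i\bigl[1-0.39\min(\alpha_i,1)\min(\beta_i,1)\bigr].
\]
\end{lemma}

\begin{proof}
Let $Z_i$ count the blue balls in bin $i$. Put $F_i(0)=1$ and $F_i(z)=e^{-\alpha_i}$ for $z\ge1$. Given the blue balls, the red ones avoid them with probability at most $\prod_iF_i(Z_i)$.

Fix all contributions to the $Z_i$ except that of one blue ball, which has landing probabilities $p_i$. Adding this ball multiplies the product on average by $1-\sum_ip_i\delta_i$, where $\delta_i=1-F_i(Z_i+1)/F_i(Z_i)\in[0,1]$. This is at most $\prod_i(1-p_i\delta_i)$, the factor obtained if the ball is replaced by independent Bernoulli variables, one for each bin.

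Replace the blue balls in this way, one at a time. The $Z_i$ become independent, with $\Pr[Z_i=0]\le e^{-\beta_i}$. The expectation is therefore at most $\prod_i[1-(1-e^{-\alpha_i})(1-e^{-\beta_i})]$. Finally, $1-e^{-z}\ge0.63\min(z,1)$.
\end{proof}

\noindent\textbf{Analysis of the optical tests (Proposition~\ref{optical}).} Uniform loss commutes with passive optics, and passive optics preserves the photon number. A pulse therefore matters only through the one-photon block $\varrho$ of its state after loss. This is a positive operator of trace at most one, and a port $|\xi\rangle$ of the chosen setting clicks with probability $\langle\xi|\varrho|\xi\rangle$. Different pulses give independent outcomes.

\textit{Completeness.} The component of $|\psi\rangle$ in the $+$ modes is $1/\sqrt2$ times the bright port. The component of $|\Psi\rangle$ at $t=0$ is $\sqrt{v_0}$ times the bright port, and all final states accept. Hence no dark port clicks. Only pairs $(i,y_i)$ are asserted. They are never denied, because the port~(\ref{port}) is orthogonal to $|\Psi\rangle$ when $b=y_{i(r,t)}$.

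Each photon gives a bright click with probability at least $\eta/20$. The mean bright count of each block is thus at least twice its threshold. By the Chernoff bound, each block falls short with probability at most $e^{-\kappa/2}$.

\textit{Soundness.} Assume the hypothesis of (ii), and suppose that Arthur accepts with probability above $2/3$. If a block has $\lambda$ expected dark clicks, it gives none with probability at most $e^{-\lambda}$. Hence $\lambda\le1$ in every block. By Markov's inequality, the expected bright count is at least $\kappa$ in each history block and at least $\kappa_0$ in the reference block.

\textit{Step 1: the reference block defines a string.} Let $\Gamma=\frac12\sum\varrho$, summed over the reference pulses. The expected count at a port $|\xi\rangle$ is then $\|\Gamma^{1/2}|\xi\rangle\|^2$. Put $\varphi_i=\Gamma^{1/2}|i,+\rangle$ and $\varphi=\sum_i\sqrt{\mu(i)}\varphi_i$. The bright and dark counts give
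\begin{equation}\label{refcounts}
\|\varphi\|^2\ge\kappa_0,\qquad
\sum_i\bigl\|\varphi_i-\sqrt{\mu(i)}\,\varphi\bigr\|^2=\sum_i\|\varphi_i\|^2-\|\varphi\|^2\le1 .
\end{equation}
Call position $i$ \emph{faint} if $\|\varphi_i\|^2<\kappa_0\mu(i)/4$. A faint position contributes at least $\kappa_0\mu(i)/4$ to the sum in Eq.~(\ref{refcounts}), so $\kappa_0\,\mu(\text{faint})\le4$.

Choose $y_i$ to maximize $\alpha_i=\langle i,y_i|\Gamma|i,y_i\rangle$, the expected number of assertions of $(i,y_i)$. Then $2\alpha_i\ge\|\varphi_i\|^2$. For this string $y$, the hypothesis supplies a check in which at least a fraction $\gamma$ of the programs reject. Fix that check and drop its index $j$. Equation~(\ref{mu}) gives
\begin{equation}\label{alpha}
\nu(\text{faint})\le\frac4\kappa,\qquad
\alpha_i\ge\frac\kappa8\Bigl(\nu(i)+\frac1{N_i}\Bigr)\quad\text{if $i$ is not faint.}
\end{equation}

\textit{Step 2: many rejecting programs lose their amplitude on the way.} Now let $\Gamma=\frac15\sum\varrho$, summed over the history pulses of this check. Let $s_t(r)$ be the true trajectory of program $r$ on $y$, and put
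\[
g_{r,t}=\sqrt{R/v_t}\;\Gamma^{1/2}|r,t,s_t(r)\rangle,\qquad \bar g=\frac1R\sum_rg_{r,0}.
\]
The expected bright count is $v_0\|\bar g\|^2$, so $\|\bar g\|\ge\sqrt\kappa$. The expected dark count is at least
\[
\frac{v_0}R\sum_r\|g_{r,0}-\bar g\|^2+\frac{v_\Lambda}R\sum_{r\ \mathrm{rejecting}}\|g_{r,\Lambda}\|^2 ,
\]
and it is at most one. Since $v_0,v_\Lambda\ge1/4$, at most $32R/\kappa\le\gamma R/4$ rejecting programs have
\[
\|g_{r,0}-\bar g\|^2+\|g_{r,\Lambda}\|^2>\kappa/8 .
\]
Since $w_t\ge1/\ell$, at most $R\ell\,\nu(\text{faint})\le\gamma R/32$ programs read a faint position. Discard both kinds, and call the remaining rejecting programs \emph{good}. There are at least $\gamma R/2$ of them.

A good program has $\|g_{r,0}-\bar g\|+\|g_{r,\Lambda}\|\le\sqrt\kappa/2$. The triangle inequality then gives $\sum_t\|g_{r,t-1}-g_{r,t}\|\ge\sqrt\kappa/2$. The same bound holds for the sum of the capped values
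\[
\theta_{r,t}=\min\bigl(\|g_{r,t-1}-g_{r,t}\|,\sqrt\kappa\bigr).
\]
By the Cauchy--Schwarz inequality, every good $r$ satisfies
\begin{equation}\label{cs}
\sum_t\frac{w_t\theta_{r,t}^2}{M_t}=\frac1\ell\sum_t\frac{\theta_{r,t}^2}{\sqrt{M_t}}\ge\frac1{\ell^2}\Bigl(\sum_t\theta_{r,t}\Bigr)^2\ge\frac\kappa{4\ell^2}.
\end{equation}

\textit{Step 3: a denial meets an assertion.} Take the port~(\ref{port}) with $s=s_{t-1}(r)$ and $b=y_{i(r,t)}$. Because $v_{t-1},v_t\ge w_t/4$, its expected count is
\[
\frac{v_{t-1}v_t}{R(v_{t-1}+v_t)}\|g_{r,t-1}-g_{r,t}\|^2\ge\frac{w_t\theta_{r,t}^2}{8R}.
\]
The expected number $\beta_i$ of denials of $(i,y_i)$ from this block is therefore at least
\[
\beta_i'=\frac1{8R}\sum_{r\ \mathrm{good}}\ \sum_{t:\,i(r,t)=i}w_t\theta_{r,t}^2 .
\]
The cap on $\theta_{r,t}$ gives $\beta'_i\le\kappa\nu(i)/8$. If $\beta'_i>0$, then $i$ is not faint, and Eqs.~(\ref{alpha}) and (\ref{kappa}) give
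\[
\alpha_i\ge\beta_i',\qquad \min(\alpha_i,1)\ge\frac{\kappa}{8N_i}.
\]
Summing Eq.~(\ref{cs}) over the good programs, we obtain
\begin{equation}\label{hits}
\sum_i\min(\alpha_i,1)\,\beta_i'\ge\frac\kappa8\cdot\frac18\cdot\frac\gamma2\cdot\frac\kappa{4\ell^2}=\frac{\gamma\kappa^2}{512\,\ell^2}\ge32 .
\end{equation}

Apply Lemma~\ref{balls} to the assertions and denials of the pairs $(i,y_i)$. If some $\beta'_i\ge1$, then $\alpha_i\ge1$ too, and that factor alone bounds the acceptance probability by $0.61$. Otherwise Eq.~(\ref{hits}) bounds it by $e^{-0.39\cdot32}$. Both cases contradict acceptance with probability above $2/3$. \hfill$\square$

\medskip
\noindent\textbf{Construction of the checks (Proposition~\ref{pcp}).} We arrange the clauses in an array and ask for a polynomial that interpolates the row sums, as in the Merlin--Arthur protocols of Refs.~\cite{AW,Williams}. Testing this polynomial requires values of an encoded assignment over a large field. We recover them from a short table over a small field, using the curve method of Bhargava et al.~\cite{BGKM}, which builds on Kedlaya and Umans~\cite{KU}.

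We use two published tools. The first is fast interpolation: over any field, a polynomial can be interpolated from $s$ fixed points with $s\,\mathrm{polylog}\,s$ arithmetic operations~\cite{GG}. The second is the following theorem.

\textit{Assignment testers} (Dinur~\cite{Dinur}, Sec.~9, building on Ref.~\cite{BS}; see also Ref.~\cite{GM}). There are a constant $\epsilon_0\in(0,1]$ and a polynomial-time algorithm that turns a Boolean circuit of size $s$ into $s\,\mathrm{polylog}\,s$ constraints. Each constraint reads $O(1)$ bits among the inputs and $s\,\mathrm{polylog}\,s$ auxiliary bits. An accepted input extends to an assignment that satisfies all constraints. An input at relative Hamming distance at least $\delta$ from every accepted input violates at least a fraction $\epsilon_0\delta$ of them, whatever the auxiliary bits are.

\textit{Parameters.} Put
\[
d=\lceil\sqrt{\log_2n}\rceil,\qquad h=\lceil n^{1/d}\rceil,\qquad\Delta=dh,\qquad L=\lceil m/T\rceil .
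\]
Let $f\ge2$ be the least integer with $h^f\ge8k\Delta m$, so that $f=O(d)$. By the prime number theorem, for large $n$ we can fix a set $\mathcal P$ of $f$ primes in the interval $(\Delta f,2\Delta f]$. They satisfy
\begin{equation}\label{sizes}
n\le p^d\le n(4df)^d=n^{1+o(1)},\qquad 8k\Delta m\le p^f\le m\,n^{o(1)},\qquad\prod_{p\in\mathcal P}p>m .
\end{equation}
For each $p\in\mathcal P$, find by exhaustive search a monic irreducible $E\in\mathbb F_p[u]$ of degree $f$. Let $\mathbb K=\mathbb F_p[u]/(E)$, and let $\omega\in\mathbb K$ be the class of $u$. Fix sets $H\subset S\subset\mathbb K$ with $|H|=L$ and $|S|=8k\Delta L$. We suppress the dependence of these objects on $p$.

\textit{Polynomials.} Label the variables by distinct points of $\{0,\dots,h-1\}^d$. For an assignment $x$, let $X_p$ be the polynomial over $\mathbb F_p$, of degree below $h$ in each of $d$ variables, that equals $x$ on the labels and zero on the rest of this grid. Its total degree is below $\Delta$.

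Repeat literals so that every clause has exactly $k$. Place the clauses in an array with rows $\rho\in H$ and columns $c=1,\dots,T$, and fill empty cells with tautologies. For each column $c$ and each $j\le k$, interpolate polynomial maps $\zeta_{cj}:\mathbb K\to\mathbb K^d$ and $\varepsilon_{cj}:\mathbb K\to\mathbb K$ of degree below $L$. At $\rho\in H$, the first gives the label of the variable in the $j$th literal of clause $(\rho,c)$. The second gives the bit that makes this literal true. Define
\begin{equation}\label{G}
G_p(\rho)=\sum_{c=1}^T\prod_{j=1}^k\bigl[X_p(\zeta_{cj}(\rho))-\varepsilon_{cj}(\rho)\bigr]^2 .
\end{equation}
Then $\deg G_p<2k\Delta L=|S|/4$. For $\rho\in H$, each product is $1$ if its clause is violated and $0$ otherwise. If $x$ violates $V(x)$ clauses, it follows that
\begin{equation}\label{sum}
\sum_{\rho\in H}G_p(\rho)=V(x)\bmod p .
\end{equation}

\textit{Tables.} The honest string $\mathbf a$ lists the values of $X_p$ on $\mathbb F_p^d$ for all $p\in\mathcal P$. The honest string $\mathbf b$ lists the values of $G_p$ on $S$. Elements of $\mathbb F_p$ are written in binary, and elements of $\mathbb K$ as $f$ such coefficients. Arbitrary bits are read modulo $p$, so each entry is a fixed linear combination of its bits.

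Let $\Phi_A$ be a circuit that accepts exactly the strings $\mathbf a$ arising from Boolean assignments. It reads $x$ off the labels, recomputes every list and compares. Extending one coordinate at a time takes $O(dhp^d)$ field operations for each prime, so $\Phi_A$ has size $n^{1+o(1)}$.

Let $\Phi_B$ accept $\mathbf b$ exactly when, for every $p$, it lists a polynomial of degree below $|S|/4$ whose values on $H$ sum to $\tau\bmod p$. By fast interpolation, $\Phi_B$ has size $L\,n^{o(1)}$.

Table $A$ consists of $\mathbf a$ and the auxiliary bits of the assignment tester for $\Phi_A$. Table $B$ consists of $\mathbf b$ and those for $\Phi_B$. Thus
\[
n\le N_A\le n^{1+o(1)},\qquad n\le L\le N_B\le L\,n^{o(1)} .
\]

\textit{Two tester checks.} Each tester gives one check, with one program for each constraint. The program adds its $O(1)$ bits modulo two into fresh registers, and it accepts if they satisfy the constraint. We pad the programs to equal length by repeating queries. Put $q=kT(\Delta f+1)$ and
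\[
\delta_A=\frac{\min_pp^d}{4q\,|\mathbf a|},\qquad\delta_B=\frac{|S|}{4|\mathbf b|},
\]
where $|\mathbf a|$ and $|\mathbf b|$ are lengths in bits. The thresholds are $\epsilon_0\delta_A$ and $\epsilon_0\delta_B$. The primes differ by at most a factor of two, so $1/\delta_A\le Tn^{o(1)}$. Also $1/\delta_B\le n^{o(1)}$. The two costs are $O(\sqrt{N_A})$ and $O(\sqrt{N_B})$, so both checks obey Eq.~(\ref{trade}).

\textit{Reading $X_p$ at a point of $\mathbb K^d$.} For $z\in\mathbb K^d$, let $\pi_z(u)$ be the vector of polynomials over $\mathbb F_p$, of degree below $f$, with $\pi_z(\omega)=z$. For any $\mathbf v\in\mathbb F_p^d$, the polynomial $X_p(\pi_z(u)+E(u)\mathbf v)$ has degree at most $\Delta f<p$. It equals $X_p(z)$ at $u=\omega$. Lagrange interpolation gives
\begin{equation}\label{curve}
X_p(z)=\sum_{\xi=0}^{\Delta f}\lambda_\xi\,X_p\bigl(\pi_z(\xi)+E(\xi)\mathbf v\bigr),\qquad
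\lambda_\xi=\prod_{\substack{0\le\xi'\le\Delta f\\ \xi'\ne\xi}}\frac{\omega-\xi'}{\xi-\xi'} .
\end{equation}
The polynomial $E$ has no root in $\mathbb F_p$. For uniformly random $\mathbf v$, each point on the right is therefore uniform in $\mathbb F_p^d$.

\textit{One check for each prime.} The programs are indexed by $(\rho,\mathbf v)\in S\times\mathbb F_p^d$, and the threshold is $1/4$. A program has registers $z_1,\dots,z_k,z_*\in\mathbb K$, all initially zero. For each column $c$ it does three things.

(1) For each $j$, it adds to $z_j$ the right side of Eq.~(\ref{curve}) for the point $\zeta_{cj}(\rho)$, reading the entries of $\mathbf a$ bit by bit.

(2) It adds $\prod_j[z_j-\varepsilon_{cj}(\rho)]^2$ to $z_*$.

(3) It reads the same bits again and subtracts their contributions, which returns every $z_j$ to zero.

Finally it subtracts from $z_*$ the entry of $\mathbf b$ at $(p,\rho)$, bit by bit, and accepts if $z_*=0$.

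Each reading step adds a fixed multiple of one bit to one register, so it is a permutation. Operation (2) is also a permutation, and we merge it into the preceding step. The positions depend only on $(\rho,\mathbf v)$, and the order in which the tables are read is the same for all programs. By Eq.~(\ref{sizes}), the numbers of programs and states are polynomial. A program uses at most $q$ entries of $\mathbf a$ and one entry of $\mathbf b$, so
\[
\ell=O(q\log n)\sqrt{N_A}+O(f\log n)\sqrt{N_B}.
\]
This obeys Eq.~(\ref{trade}). In total there are $J=f+2$ checks.

\textit{Correctness.} If $V(x)=\tau$, the honest tables pass every program, by Eqs.~(\ref{G})--(\ref{curve}).

Suppose instead that $V(x)\ne\tau$ for every $x$. Consider any tables for which both tester checks stay below their thresholds. Then $\mathbf a$ is within relative distance $\delta_A$ of the encoding of some assignment $x$. Each of its lists therefore differs from the corresponding $X_p$ in at most a fraction $1/(4q)$ of the entries. Likewise, each list in $\mathbf b$ differs in at most a quarter of its entries from a polynomial $\widehat G_p$, of degree below $|S|/4$, whose sum over $H$ is $\tau\bmod p$.

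We have $0<|V(x)-\tau|\le m$. By Eq.~(\ref{sizes}), some $p\in\mathcal P$ does not divide this difference. For that prime, Eq.~(\ref{sum}) shows that $G_p\ne\widehat G_p$. A random program for $p$ can accept only if one of three events occurs:
\begin{itemize}
\item one of its $q$ uniformly distributed entries of $\mathbf a$ differs from $X_p$;
\item its entry of $\mathbf b$ differs from $\widehat G_p(\rho)$;
\item $G_p(\rho)=\widehat G_p(\rho)$.
\end{itemize}
Each event has probability at most $1/4$. Hence at least a quarter of these programs reject. \hfill$\square$

\medskip
\noindent\textbf{Sparsification (Lemma~\ref{sparse}).} Regard clauses as nonempty sets of literals. Delete duplicates, and at the start and after every move delete any clause that properly contains another. Call a pair $(Z,c)$ with $1\le|Z|<c\le k$ \emph{heavy} if at least $D^{c-|Z|}$ clauses of size $c$ contain $Z$.

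While a heavy pair exists, choose one with the smallest $c$, then with the largest $|Z|$, and break ties lexicographically. Make one of two moves.
\begin{itemize}
\item A \emph{core move} inserts the clause $Z$.
\item A \emph{petal move} inserts $Y\setminus Z$ for every clause $Y\supset Z$ of size $c$.
\end{itemize}
The message lists the times at which a petal move is made.

Each new formula implies the previous one. An assignment that satisfies the current formula survives the core move if it satisfies $Z$, and survives the petal move otherwise.

Once a set has been a clause, it contains a current clause at all later times. An inserted set is a proper subset of a current clause, so it contains no current clause and must be new. There are thus only polynomially many moves. At the end no pair is heavy, so there are at most $2nD^{j-1}$ clauses of each size $j$. This gives the bound on the output.

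It remains to count the petal moves. We claim that, from the first insertion of a clause of size $j$ onwards, every set $W$ of size $1\le i<j$ lies in at most $2D^{j-i}$ clauses of size $j$. Just before any such insertion, the chosen pair has $c>j$. Hence $(W,j)$ is not heavy, and the count is below $D^{j-i}$. A core move adds at most one. A petal move adds none if $W$ meets $Z$. Otherwise it adds fewer than $D^{j-i}$, because $(Z\cup W,c)$ is not heavy. Between such insertions the count can only fall, which proves the claim.

Let $I_j$ be the total number of inserted clauses of size $j$. Each of them either survives to the end or is deleted by a smaller inserted clause. The claim gives
\[
I_j\le2nD^{j-1}+2\sum_{i<j}D^{j-i}I_i ,
\]
and induction yields $I_j\le2\cdot3^{j-1}nD^{j-1}$. A petal move that inserts clauses of size $j$ inserts at least $D^j$ of them. The number of petal moves is therefore at most $\sum_{j<k}I_j/D^j<3^{k-1}n/D$. The time of each is specified by $O(\log n)$ bits. \hfill$\square$

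\end{document}
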